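\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The measurable Riemann mapping theorem up to rotations]
{The measurable Riemann mapping theorem up to rotations, and the Reich-Walczak problem}
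\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasiconformal mapping, conformality at a point, Beltrami system}
\subjclass[2020]{30C65, 30C62}

\begin{document}

\begin{abstract}
We prove that in every dimension, a measurable field of ellipsoids whose eccentricity is bounded, and
bounded away from that of a sphere, becomes the dilatation field of a quasiconformal mapping once each
ellipsoid is suitably rotated. The mapping can be made conformal at all points of a given closed null set.
The main tool is a way of cutting off an isotopy along an arbitrary measurable set.
In the plane neither bound is needed: every finite measurable function $K\ge1$ is the distortion of a
Sobolev homeomorphism which is conformal on a given null set of type $F_\sigma$.
This solves a problem of Reich and Walczak and a problem of Florincescu, Martin and Yao.
\end{abstract}

\maketitle

\section*{Introduction}

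The complex dilatation $\mu_f=f_{\bar z}/f_z$ of a planar quasiconformal mapping has a modulus and an argument,
and the classical test for conformality at a point uses only the modulus.
We ask which mappings exist when the modulus is prescribed and the argument is left free,
and we treat this question in all dimensions $n\ge 2$.

\begin{defn}
All homeomorphisms are assumed to preserve orientation.
For a matrix $A\in GL_n^+(\R)$ with singular values $\lambda_1\ge\dots\ge\lambda_n$, put $H(A)=\lambda_1/\lambda_n$.
A mapping $f$ is {\it conformal at} $x_0$ if it is differentiable at $x_0$ and $Df(x_0)$ is a positive multiple of a rotation.
The {\it dilatation tensor} of a quasiconformal mapping $f$ is
\begin{equation*}
G_f=J_f^{-2/n}\,Df^{\top}Df, \quad\text{where } J_f=\det Df .
\end{equation*}
When $n=2$, the eigenvalues of $G_f$ correspond to $|\mu_f|$ and its eigenvectors to $\arg\mu_f$.
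\end{defn}

\begin{thm}[Teichm\"uller, Wittich, Belinski\u\i, Lehto; see \cite{LV} Chap.~V] \label{thm:TWB}
A planar quasiconformal mapping with $\iint_{|z|<1}|\mu_f(z)|\,|z|^{-2}dx\,dy<\infty$ is conformal at $0$.
\end{thm}

Gutlyanski\u\i\ and Martio \cite{GM} weakened the hypothesis by exploiting cancellation in $\arg\mu_f$.
Shishikura \cite{Sh}, whose paper was our starting point, derived both results from one inequality for cross-ratios.
See also \cite{Br}. How far such cancellation can go is an old question.

\begin{prob}[Reich-Walczak \cite{RW}]
Given a measurable $k\ge0$ with $\|k\|_\infty<1$, is there a quasiconformal mapping with $|\mu_f|=k$ a.e.\ which is conformal at $0$?
\end{prob}

Reich and Walczak treated radial $k$. Ryazanov \cite{R} allowed every $k$, but obtained only conformality in the sense of
Belinski\u\i, which does not imply differentiability. Ryazanov and Vuorinen \cite{RV} studied this weaker property on countable sets.
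Florincescu, Martin and Yao (\cite{FMY} \S8) asked the related question of which functions, possibly unbounded, are
distortion functions of planar mappings of finite distortion.

For $n\ge3$ an existence problem comes first. The Beltrami system $G_f=G$ is overdetermined, and there is
no measurable Riemann mapping theorem (see \cite{IM}). To our knowledge, it was not known even whether
every measurable function with values in $\{2,3\}$ equals $H(Df)$ for some quasiconformal $f$.
Our principal result says that all the eigenvalues of $G_f$ can be prescribed.

\begin{thm} \label{thm:Space}
Let $n\ge2$, let $N\subset\R^n$ be a closed null set, possibly empty, and let $G$ be a bounded measurable field of
positive definite symmetric matrices of determinant $1$ on $\R^n$. Suppose that $|G-I|$ is bounded away from $0$ on each compact
subset of $\R^n\sminus N$. Then there are a quasiconformal mapping $f:\R^n\to\R^n$ and a measurable $R:\R^n\to SO(n)$ such that
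\begin{equation*}
G_f=R^{\top}G\,R \quad\text{a.e.},
\end{equation*}
and $f$ is conformal at every point of $N$.
\end{thm}

In particular, every bounded measurable function $K$ with $\inf K>1$ is the pointwise linear dilatation of a
quasiconformal mapping, and likewise for the outer and the inner dilatation.
The Main Theorem \ref{thm:Main} allows quasiconformal boundary values as well.
For $n\ge3$ the lower bound cannot be weakened to ``$G\ne I$ everywhere'' (Proposition \ref{prop:Sharp}),
and $R$ cannot be omitted, because of conformal curvature. Nor can one prescribe $J_f$ in addition, since there are
densities, bounded above and below, which are not Jacobians of bi-Lipschitz mappings (\cite{BK}, \cite{McM}).

In the plane, we answer the two questions above completely.

\begin{thm} \label{thm:Plane}
Let $k:\C\to[0,1)$ be measurable and let $N$ be a countable union of closed null sets.
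Then there is a homeomorphism $f$ of $\C$ onto $\C$, of class $W^{1,1}_{\rm loc}$, with $J_f>0$ and $|\mu_f|=k$ a.e.,
which is conformal at every point of $N$. It is quasiconformal if $\|k\|_\infty<1$.

Conversely, if $f$ is quasiconformal and $|\mu_f|$ is bounded away from $0$, then the points where $f$ is conformal
lie in a countable union of closed null sets.
\end{thm}

Here is the difficulty in Theorem \ref{thm:Space}. One would like to insert oscillations in small balls on which $G$ is nearly constant.
But $G$ is nearly constant only outside an exceptional set, of small positive measure and arbitrary geometry,
on which the oscillation may create too much dilatation. Further local oscillations cannot in general remove this excess,
because $|A|^n-K\det A$ is quasiconvex.
So the oscillation has to be made almost conformal on the {\it whole} exceptional set, and this is done in Theorem \ref{thm:Cutoff}.
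We lower a gauge of distortion in many small steps along a chain of shrinking neighbourhoods of the set.
Where the gradient of the gauge is an invertible matrix, a vector field with large divergence on a small set
gives a gain of first order. Where it is singular, a thin slab can block every such gain,
but then a wrinkle gives a gain of second order (Lemma \ref{lem:Dichotomy}).

\begin{rem}
For constant or continuous data, singular values can be prescribed by convex integration; see \cite{DM}, \cite{DT}, \cite{MS}.
Lemma \ref{lem:Laminate} and the passage to the limit in \S\ref{sec:Main} are standard devices of that theory.
Measurable data appear in \cite{KRW} and \cite{GGH}, in classes of mappings much less regular than quasiconformal ones.
The second order gain is an adaptation of Iwaniec's discovery \cite{I} that $H$ is not rank-one convex for $n\ge3$,
and the superposition of wrinkles follows Nash \cite{N}. The distinction between invertible and singular matrices is the one
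found by De Philippis and Rindler \cite{DR} for measures with controlled divergence.
\end{rem}

\section{Shapes of matrices and rank-one perturbations} \label{sec:Matrices}

We write $|A|$ for the operator norm of a matrix, $|E|$ for the measure of a set, and $\B$ for the open unit ball.

\begin{defn}
The {\it shape} of $A\in GL^+_n(\R)$ is the vector $\omega(A)\in\R^{n-1}$ with components
\begin{equation*}
\omega_k(A)=\log\frac{\lambda_1\cdots\lambda_k}{(\det A)^{k/n}}=\frac1n\sum_{i\le k<j}\log\frac{\lambda_i}{\lambda_j}.
\end{equation*}
It determines the singular values up to a common factor. Inequalities between vectors are meant componentwise,
and a scalar stands for the vector with all components equal to it.
Since $\lambda_1\cdots\lambda_k$ is the norm of the $k$-th exterior power of $A$,
\begin{equation} \label{eq:Shape}
\omega(AA')\le\omega(A)+\omega(A'), \qquad \tfrac1n\log H(A)\le\omega(A)\le n\log H(A).
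\end{equation}
Let $\calD$ be the group of smooth diffeomorphisms of $\R^n$ equal to the identity outside $\B$.
An {\it isotopy} is a $C^1$-continuous path $(h_t)_{0\le t\le1}$ in $\calD$ with $h_0=\id$.
\end{defn}

\begin{lem} \label{lem:Laminate}
If $\omega(A)\le\omega(A')$ and $\eps>0$, there is an isotopy such that $\omega(Dh_t\,A)\le\omega(A')+\eps$ everywhere for all $t$,
and $\omega(Dh_1\,A)=\omega(A')$ on $\B$ outside a set of measure at most $\eps|\B|$.
\end{lem}

\begin{proof}
Normalize both determinants to be $1$, and let $\ell(A)$ be the list of the numbers $\log\lambda_i$.
The hypothesis says that $\ell(A')$ majorizes $\ell(A)$. Hence (\cite{HLP} \S2.19) there is a chain
$\ell(A)=\ell^0,\dots,\ell^m=\ell(A')$ in which each list arises from the preceding one by moving two entries apart
while keeping their sum. We use induction on $m$, the case $m=0$ being trivial.

Write $A=O\diag(\lambda_1,\dots,\lambda_n)O'$ with $O,O'$ orthogonal. Let $i\neq j$ be the indices of the first move, and put
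$a=Oe_i$, $b=Oe_j$ and $A_s=(I+s\,ab^{\top})A$. As $|s|$ grows, the two singular values in question move apart with constant product,
and the others stay fixed. So for some $s_0\ge0$ we have $\ell(A_{\pm s_0})=\ell^1$, and $\omega(A_s)\le\omega(A')$ for $|s|\le s_0$.
Take a smooth periodic $p$ with $|p'|\le s_0$, with equality on intervals filling most of the period, and
$\chi\in C_c^\infty(\B)$ with $0\le\chi\le1$ and $\chi=1$ on a ball filling most of $\B$. Put
\begin{equation*}
h_t(y)=y+t\,\chi(y)\,\nu^{-1}p(\nu\, b\cdot y)\,a, \quad\text{so that}\quad Dh_t=I+t\chi p'\,ab^{\top}+O(1/\nu).
\end{equation*}
For large $\nu$ this is an isotopy obeying the required upper bound. On an open set filling most of $\B$, the mapping $h_1$ is
locally affine and volume preserving, with $Dh_1A=A_{\pm s_0}$. Fill most of the image of this set with finitely many disjoint balls,
and continue the isotopy in each of them by a rescaled copy of the isotopy which the induction hypothesis gives for $A_{\pm s_0}$.
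\end{proof}

\begin{defn}
For a positive definite symmetric matrix $S$, define the {\it gauge}
\begin{equation*}
W(S)=\min_{r>0}\,\tr\,(rS-I)^4 .
\end{equation*}
By strict convexity the minimizing multiple $\widehat S=rS$ is unique and depends continuously on $S$.
We call $S$ {\it balanced} if $\widehat S=S$. This means that
\begin{equation*}
\Sigma_S=8S(S-I)^3
\end{equation*}
has trace zero.
\end{defn}

The eigenvalues of $\widehat S$ are within $W(S)^{1/4}$ of $1$, so they lie in $[\frac12,\frac32]$ if $W(S)\le\frac1{16}$.
Also $W(AA^{\top})\to0$ if and only if $H(A)\to1$.
Let $q_S(X)$ be the quadratic part of the polynomial $X\mapsto\tr\,((I+X)S(I+X)^{\top}-I)^4$.
For balanced $S$ with $W(S)\le\frac1{16}$ and for $|X|\le\frac12$, taking $r=1$ gives
\begin{equation} \label{eq:Taylor}
W\bigl((I+X)S(I+X)^{\top}\bigr)\le W(S)+\tr(\Sigma_SX)+q_S(X)+C_n|X|^3 .
\end{equation}

\begin{lem} \label{lem:Dichotomy}
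For any $\delta>0$ there is $0<c\le1$ such that each balanced $S$ with $\delta\le W(S)\le\frac1{16}$ satisfies at least one of the following:
\begin{enumerate}
\item[(I)] $\Sigma_S$ is invertible and $|\Sigma_S^{-1}|\le1/c$;
\item[(II)] there are unit vectors $a,b$ with $a\cdot\Sigma_Sb=0$, $|\Sigma_Sb|\ge c$ and $q_S(ab^{\top})\le-c$.
\end{enumerate}
\end{lem}

\begin{proof}
Each alternative persists, with a smaller $c$, for $S'$ near $S$. In (II) one replaces $a$ by its normalized projection to
$(\Sigma_{S'}b)^\perp$. By compactness, it is therefore enough to prove (II) with some $c>0$ for a single $S$ with $\Sigma_S$ singular.

We may assume $S=\diag(\lambda_i^2)$, with the $\lambda_i>0$ now in any order. Put $d_i=\lambda_i^2-1$ and $\sigma_i=8\lambda_i^2d_i^3$.
The $\sigma_i$ have sum zero, one of them vanishes, and not all do. So we may assume $\lambda_1>1>\lambda_2$ and $\lambda_3=1$.
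Expanding the fourth power, we find
\begin{equation*}
q_S(ab^{\top})=4(b\cdot Sb)\sum_i d_i^3a_i^2
+2\sum_{i,j}(d_i^2+d_id_j+d_j^2)\bigl(\lambda_j^2a_ib_j+\lambda_i^2a_jb_i\bigr)^2 .
\end{equation*}
Let $\beta_i=(|\sigma_i|\lambda_i)^{-1/2}$ for $i=1,2$, and for small $\tau>0$ take
\begin{equation*}
a=e_3-\tau(\lambda_1\beta_1e_1+\lambda_2\beta_2e_2), \qquad b=e_3+\tau(\beta_1e_1+\beta_2e_2).
\end{equation*}
Then $\Sigma_Sb\ne0$ and $a\cdot\Sigma_Sb=-\tau^2(1-1)=0$. The term $i=j=3$ drops out because $d_3=0$, and
\begin{align*}
q_S(ab^{\top})&=4\tau^2\sum_{i=1,2}d_i^2\beta_i^2\bigl(d_i\lambda_i^2+(\lambda_i^2-\lambda_i)^2\bigr)+O(\tau^4)\\
&=\tau^2\sum_{i=1,2}\frac{\sigma_i\lambda_i\beta_i^2}{1+\lambda_i}+O(\tau^4)
=\tau^2\Bigl(\frac1{1+\lambda_1}-\frac1{1+\lambda_2}\Bigr)+O(\tau^4)<0 .
\end{align*}
It remains to normalize $a$ and $b$.
\end{proof}

\section{Cutting off an isotopy along a measurable set} \label{sec:Cutoff}

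The next theorem takes the place of the existence theory for the Beltrami equation.

\begin{thm} \label{thm:Cutoff}
For any isotopy $(h_t)$ and any $\delta>0$ there is a constant $C$ with the following property.
For every measurable $E\subset\B$ there is a $C$-bi-Lipschitz homeomorphism $g$ of $\R^n$, equal to the identity outside $\B$, such that
\begin{enumerate}
\item[(a)] $|\{g\ne h_1\}|\le C|E|$;
\item[(b)] $H(Dg)\le1+\delta$ a.e.\ on $E$;
\item[(c)] for a.e.\ $x$ there is $t\in[0,1]$ with $H\bigl(Dg(x)\,Dh_t(x)^{-1}\bigr)\le1+\delta$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $U$ be a bounded open set and $d_U(y)=\dist(y,\R^n\sminus U)$.
A field $S$ of positive definite symmetric matrices is {\it $M$-regular in} $U$ if it is smooth and $|DS|\le M|S|/d_U$ there.
An open set $V\subset U$ is {\it $\eta$-sparse in} $U$ if $|V\cap B|\le\eta|B|$ for every open ball $B\not\subset U$.
\end{defn}

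The proof of the following lemma is postponed to \S\ref{sec:Key}. It is essential that $\gamma$ does not depend on $M$.

\begin{lem}[Key Lemma] \label{lem:Key}
For any $0<\delta<\frac1{16}$ there is $\gamma>0$, and then for any $M$ there are $M'$ and $\eta>0$, such that the following holds.
If $S$ is $M$-regular in $U$ with $W(S)\le\frac1{16}$, and $V$ is $\eta$-sparse in $U$, then there is a $\delta$-Lipschitz
$u:\R^n\to\R^n$ such that
\begin{enumerate}
\item[(a)] $u=0$ outside $\{y\in U: W(S(y))>0\}$;
\item[(b)] $u$ is smooth in $V$, with $|D^2u|\le M'/d_V$;
\item[(c)] $W\bigl((I+Du)S(I+Du)^{\top}\bigr)\le\max\{W(S)-\gamma,\,\delta\}$ in $V$.
\end{enumerate}
\end{lem}

We first iterate it to treat diffeomorphisms of small dilatation.

\begin{lem} \label{lem:Correction}
For any $s>1$ there is $s'>1$ with the following property. If $h\in\calD$ satisfies $H(Dh)\le s'$ and if $s''>1$, then there is $C$ such that
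for every measurable $E\subset\B$ some $C$-bi-Lipschitz homeomorphism $g$, equal to the identity outside $\B$, satisfies
\begin{equation*}
|\{g\ne h\}|\le C|E|,\qquad H(Dg)\le s\ \text{ a.e.},\qquad H(Dg)\le s''\ \text{ a.e.\ on } E.
\end{equation*}
\end{lem}

\begin{proof}
Choose $0<\sigma\le\frac1{16}$ and then $s'>1$ so that
\begin{equation*}
H(A)\le s'\ \Longrightarrow\ W(AA^{\top})\le\sigma\ \Longrightarrow\ H(A)\le\sqrt s .
\end{equation*}
Choose $0<\delta<\sigma$ so that $\frac{1+\delta}{1-\delta}\le\sqrt s$ and so that $W(AA^{\top})\le\delta$ implies $H(A)\le s''$.
Let $\gamma$ be as in Lemma \ref{lem:Key} and fix an integer $m\ge1/\gamma$. A number $0<\eta<1$, independent of $E$, will be fixed below.

If $|E|=0$, take $g=h$. Otherwise take an open $U_m$ with $E\subset U_m\subset\B$ and $|U_m|\le2|E|$.
For $j=m-1,\dots,0$, let $U_j$ be the union of all open balls $B$ with $|U_{j+1}\cap B|>\eta|B|$.
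Then $U_j$ is bounded, $U_{j+1}$ is $\eta$-sparse in $U_j$, and Vitali's covering lemma gives
\begin{equation*}
|U_0|\le2(3^n/\eta)^m|E|.
\end{equation*}
If the right hand side exceeds $|\B|$, then $g=\id$ will do. So we may assume $|U_0|\le|\B|$, whence $d_{U_0}\le1$.

Let $g_0=h$, with bi-Lipschitz constant $L_0$. We construct $2^jL_0$-bi-Lipschitz homeomorphisms $g_j$, equal to the identity outside $\B$
and smooth in $U_j$, such that the field $S_j=(Dg_j\,Dg_j^{\top})\circ g_j^{-1}$ is $M_j$-regular in $g_j(U_j)$ and satisfies
\begin{equation*}
W(S_j)\le\max\{\sigma-j\gamma,\,\delta\}\quad\text{in } g_j(U_j).
\end{equation*}
For $j=0$ this holds with $M_0$ depending only on $h$. Given $g_j$, the set $g_j(U_{j+1})$ is $(2^jL_0)^{2n}\eta$-sparse in $g_j(U_j)$.
If $\eta$ is small enough, Lemma \ref{lem:Key} applies to $S_j$ and this pair of sets and gives $u_j$. Put $g_{j+1}=(\id+u_j)\circ g_j$.
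Outside $\B$ we have $S_j=I$ wherever it is defined, so $u_j=0$ there by (a). By (c), $W(S_{j+1})$ obeys the stated bound.
By (b) and the chain rule, $S_{j+1}$ is $M_{j+1}$-regular, where $M_{j+1}$ depends only on $n$, $\delta$ and $M_j$.
Thus $M_0,\dots,M_m$ depend neither on $\eta$ nor on $E$, and we can fix $\eta$ in advance so that all $m$ steps are legitimate.

Take $g=g_m$. It equals $h$ outside $U_0$. On $U_j\sminus U_{j+1}$ it equals $g_{j+1}$, so that a.e.\ on this set
$H(Dg)\le\frac{1+\delta}{1-\delta}H(Dg_j)\le s$. On $U_m\supset E$ we have $W(Dg\,Dg^{\top})\le\delta$, and hence $H(Dg)\le\min\{s,s''\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cutoff}]
Let $s=\sqrt{1+\delta}$ and let $s'$ be as in Lemma \ref{lem:Correction}. Choose $m$ so large that each
$\phi_i=h_{i/m}\circ h_{(i-1)/m}^{-1}$ satisfies $H(D\phi_i)\le s'$, and let $s''=s^{1/m}$.
Start with $g_0=\id$ and $E_0=E$. For $i=1,\dots,m$, apply Lemma \ref{lem:Correction} to $\phi_i$ and the set $g_{i-1}(E_{i-1})$,
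call the result $\tilde\phi_i$, and put
\begin{equation*}
g_i=\tilde\phi_i\circ g_{i-1},\qquad E_i=E_{i-1}\cup g_{i-1}^{-1}\bigl(\{\tilde\phi_i\ne\phi_i\}\bigr).
\end{equation*}
By induction, $g_i=h_{i/m}$ outside $E_i$, $|E_i|\le C|E|$, and $g_i$ is $C$-bi-Lipschitz, with $C$ independent of $E$.
So $g=g_m$ satisfies (a), and it satisfies (c) with $t=1$ a.e.\ outside $E_m$.
At a.e.\ point of $E$, the matrix $Dg$ is a product of $m$ factors with $H\le s''$. This gives (b), and (c) with $t=0$.
At a.e.\ point of $E_i\sminus E_{i-1}$ we have $Dg_{i-1}=Dh_{(i-1)/m}$, the factor $D\tilde\phi_i$ has $H\le s$,
and each later factor has $H\le s''$. This gives (c) with $t=(i-1)/m$.
\end{proof}

\section{Main Theorem and Proof of Theorem \ref{thm:Space}} \label{sec:Main}

We use the following facts (see \cite{V}). A quasiconformal mapping is differentiable with positive Jacobian a.e.,
and it is locally absolutely continuous in measure, as is its inverse. A non-constant locally uniform limit of $K$-quasiconformal mappings
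is $K$-quasiconformal.

\begin{thm} \label{thm:Main}
Let $g:\Omega\to\Omega'$ be a quasiconformal homeomorphism between domains in $\R^n$, let $N\subset\Omega$ be a relatively closed null set, and
let $\Lambda:\Omega\to GL_n^+(\R)$ be measurable with $H(\Lambda)$ bounded. Suppose that on each compact subset of $\Omega\sminus N$
there is a constant $\theta>0$ such that
\begin{equation} \label{eq:Strict}
\omega(Dg)+\theta\le\omega(\Lambda)\quad\text{a.e.}
\end{equation}
Then for any continuous $e:\Omega\sminus N\to(0,\infty)$ there is a quasiconformal homeomorphism $f:\Omega\to\Omega'$ such that
\begin{equation*}
\omega(Df)=\omega(\Lambda)\ \text{ a.e.},\qquad f=g\ \text{ on } N,\qquad |f-g|\le e\ \text{ on }\Omega\sminus N .
\end{equation*}
\end{thm}

\begin{rem}
Condition \eqref{eq:Strict} with $\theta=0$ is necessary. Indeed the inequality $\omega(Df)\le\omega(\Lambda)$ is a convex condition on
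the minors of $Df$, and minors converge weakly in $L^1_{\rm loc}$ along convergent sequences of $K$-quasiconformal mappings.
\end{rem}

Fix a closed cube $Q\subset\Omega\sminus N$. Call a quasiconformal homeomorphism $f:\Omega\to\Omega'$ {\it admissible} if $f=g$ outside
the interior $Q^\circ$ and $\omega(Df)+\theta\le\omega(\Lambda)$ a.e.\ in $Q$ for some $\theta>0$. In particular $g$ is admissible.

\begin{lem} \label{lem:Saturation}
If $f$ is admissible and $\eps>0$, there is an admissible $\tilde f$ with $|\tilde f-f|\le\eps$ such that
$\omega(D\tilde f)\ge\omega(\Lambda)-\eps$ on $Q$ outside a set of measure at most $\eps$.
\end{lem}

\begin{proof}
On $Y=f(Q^\circ)$ put $A=Df\circ f^{-1}$ and $\beta=\omega(\Lambda)\circ f^{-1}$. Then $\omega(A)+\theta\le\beta\le b$ a.e., for a constant $b$.
Choose $0<\rho<1$ with $\rho b\le\min\{\theta,\eps/2\}$, and put $\tau=\rho\theta/5$. Since $\beta\ge\theta$, we have a.e.
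\begin{equation} \label{eq:Room}
\omega(A)\le(1-\rho)\beta,\qquad \beta-\tfrac\eps2\le(1-\rho)\beta\le\beta-5\tau,\qquad 2\tau\le\min\{\theta,\tfrac\eps2\}.
\end{equation}
Let $\eps'>0$. Let $y_0\in Y$ be a point where \eqref{eq:Room} holds and $A$, $\beta$ are approximately continuous, with values $A_0$, $\beta_0$.
The vector $(1-\rho)\beta_0$ is a shape, as one sees by raising singular values to the power $1-\rho$.
By Lemma \ref{lem:Laminate} there is an isotopy with $\omega(Dh_tA_0)\le\beta_0-4\tau$ everywhere, and with
$\omega(Dh_1A_0)=(1-\rho)\beta_0$ on all but a proportion $\eps'$ of the ball.

Transplant it by a homothety to $B=B(y_0,r)\Subset Y$. Let $E\subset B$ be the set where one of the inequalities
\begin{equation*}
\omega(A_0^{-1}A)\le\tau,\qquad \omega(A^{-1}A_0)\le\tau,\qquad -\tau\le\beta-\beta_0\le\tau
\end{equation*}
fails. Theorem \ref{thm:Cutoff}, with $n\log(1+\delta)=\tau$, gives a bi-Lipschitz mapping $\psi$ equal to the identity outside $B$.
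By \eqref{eq:Shape}, we have $\omega(D\psi\,A)\le\tau+\beta-\theta\le\beta-\tau$ a.e.\ on $E$. At a.e.\ point of $B\sminus E$, for a suitable $t$,
\begin{equation*}
\omega(D\psi\,A)\le\omega\bigl(D\psi\,(Dh_t)^{-1}\bigr)+\omega(Dh_tA_0)+\omega(A_0^{-1}A)\le\beta_0-2\tau\le\beta-\tau .
\end{equation*}
As $r\to0$ we have $|E|/|B|\to0$, while the constant in Theorem \ref{thm:Cutoff} stays fixed. Hence for all small $r$,
outside a proportion $2\eps'$ of $B$, we have $D\psi=Dh_1$ and
\begin{equation} \label{eq:Lower}
\omega(D\psi\,A)\ge\omega(Dh_1A_0)-\omega(A^{-1}A_0)\ge\beta_0-\tfrac\eps2-\tau\ge\beta-\eps .
\end{equation}

By Vitali's covering theorem, finitely many disjoint balls of this kind, of diameter at most $\eps$, cover all of $Y$ but a set of measure at most $\eps'|Y|$.
Let $\tilde f$ be $f$ followed by the corresponding mappings $\psi$. It is admissible, with $\tau$ in place of $\theta$, and $|\tilde f-f|\le\eps$.
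The part of $Y$ where we do not have \eqref{eq:Lower} has measure at most $3\eps'|Y|$. If $\eps'$ is small, its preimage under $f$ has measure at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
First consider one cube $Q$. Let $f_0=g$, and let $f_j$ be obtained from $f_{j-1}$ by Lemma \ref{lem:Saturation} with $\eps=\eps_j$,
where $\eps_1>0$ is arbitrary. Once $f_j$ is known, choose a mollifier $\vartheta_j$ of radius less than $1/j$ and $\dist(Q,\partial\Omega)$ with
$\|\vartheta_j*Df_j-Df_j\|_{L^1(Q)}\le1/j$, and then choose $\eps_{j+1}\le\eps_j/2$ with $\eps_{j+1}\|D\vartheta_j\|_{L^1}\le1/j$.

The $f_j$ have uniformly bounded dilatation and converge uniformly. Their limit $f_Q$ is quasiconformal, equals $g$ outside $Q^\circ$,
maps $Q$ onto $g(Q)$, and satisfies $|f_Q-f_j|\le2\eps_{j+1}$. Therefore
\begin{equation*}
\|Df_j-Df_Q\|_{L^1(Q)}\le\frac1j+\frac{2|Q|}{j}+\|\vartheta_j*Df_Q-Df_Q\|_{L^1(Q)}\to0 .
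\end{equation*}
Since $\omega(Df_j)\to\omega(\Lambda)$ in measure and $J_{f_Q}>0$ a.e., we get $\omega(Df_Q)=\omega(\Lambda)$ a.e.\ in $Q$.

Now tile $\Omega\sminus N$ by closed cubes $Q_1,Q_2,\dots$ with disjoint interiors, and construct $f_{Q_i}$ with
$|f_{Q_i}-g|\le\min\{2^{-i},\min_{Q_i}e\}$. Replacing $g$ by $f_{Q_i}$ on $Q_i$ for $i\le m$ gives quasiconformal mappings
with uniformly bounded dilatation. As $m\to\infty$ they converge uniformly to the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Space}]
Take $g=\id$, $\Lambda=G^{1/2}$ and $e(x)=\min\{1,\dist(x,N)^2\}$ in Theorem \ref{thm:Main}.
The hypothesis \eqref{eq:Strict} follows from \eqref{eq:Shape}. The matrices $G_f$ and $G$ have the same eigenvalues a.e., so they are conjugate
by a measurable field of rotations. For $x_0\in N$ we have $|f(x)-x|\le|x-x_0|^2$ for all $x$, so $Df(x_0)=I$.
\end{proof}

\begin{prop} \label{prop:Sharp}
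For $n\ge3$ there is a measurable $K:\R^n\to(1,2]$ such that no quasiconformal mapping of $\R^n$ has $H(Df)=K$ a.e.
\end{prop}

\begin{proof}
Let $F=\bigcap_{j\ge1}F_j$ be a product of $n$ equal Cantor sets of positive length, where the $F_j$ are decreasing finite unions of disjoint closed cubes
with diameters tending to $0$. For each such cube $Q$, the set $Q^\circ\sminus F$ is connected and dense in $Q$.
By Liouville's theorem (see \cite{IM}), a homeomorphism which is $1$-quasiconformal on this set is a M\"obius transformation on $Q$.
By compactness there are therefore $1>\delta_1>\delta_2>\dots>0$ with the following property. If $f$ is quasiconformal in $\R^n$ with
$H(Df)\le2$ a.e., and $H(Df)\le1+\delta_j$ a.e.\ on $Q^\circ\sminus F$ for a cube $Q$ of $F_j$, then on $Q$ it is within
$\diam f(Q)/j$ of a M\"obius transformation.

Let $K=1+\delta_j$ on $F_j\sminus F_{j+1}$ and $K=2$ elsewhere, and suppose $H(Df)=K$ a.e.
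Let $x\in F$ be a point where $f$ is differentiable with $J_f(x)>0$. Rescaling the cubes which contain $x$, we see that the linear mapping $Df(x)$ is
a uniform limit of M\"obius transformations on a cube. Hence $H(Df(x))=1$. This contradicts $K=2$ on $F$, since $|F|>0$.
\end{proof}

\section{Proof of the Key Lemma} \label{sec:Key}

The gain of first order comes from the next lemma, which is proved in Appendix A.

\begin{lem} \label{lem:Div}
For any $\eps>0$ there are $L\ge1$ and $\eta_0>0$ such that for every open $V\subset2\B$ with $|V|\le\eta_0$, there is an
$L$-Lipschitz $z:\R^n\to\R^n$ with $|z|\le\eps$ which is smooth in $V$ and satisfies $\dv z\ge1$ and $|D^2z|\le L/d_V$ there.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Key}]
Let $c$ be given by Lemma \ref{lem:Dichotomy} for $\delta/4$. The constants $C$ and $C_1$, and those implicit in $O(\cdot)$, depend only on $n$ and $\delta$.
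We shall choose small positive numbers $\eps$, $t$, $\tau$, in this order, also depending only on $n$ and $\delta$.
Let $L$ and $\eta_0$ correspond to $\eps$ in Lemma \ref{lem:Div}. We require $Lt\le1$.

\smallskip\noindent{\it The covering.}
The matrices $S/|S|$ lie in a fixed compact set of positive definite matrices. So $M$-regularity gives $0<\kappa\le\frac1{10}$,
depending on $M$ and $\tau$, such that $|\widehat S(y')-\widehat S(y)|\le\tau$ whenever $|y'-y|\le\kappa d_U(y)$.
Take a maximal family of balls $B_i=B(y_i,r_i)$ with $r_i=\kappa d_U(y_i)$ such that the $\frac1{10}B_i$ are disjoint.
Then the $\frac12B_i$ cover $U$, and each $B_i$ meets at most $C$ others, all of radius comparable to $r_i$. Hence there are
$\chi_i\in C_c^\infty(B_i)$ with
\begin{equation*}
\sum\chi_i^2=1\ \text{ in } U,\qquad |D\chi_i|\le C/r_i,\qquad |D^2\chi_i|\le C/r_i^2 ,
\end{equation*}
and there are integers $1\le\nu_i\le C$ such that distinct balls which meet have different $\nu_i$.

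Discard the indices with $W(S(y_i))<\delta/4$. For small $\tau$, the function $W(S)$ varies by less than $\delta/4$ on each ball.
So the remaining balls lie in $\{W(S)>0\}$, and no discarded ball meets $\{W(S)\ge\delta/2\}$.
Assign to each remaining index one type, I or II, by applying Lemma \ref{lem:Dichotomy} to $\widehat S(y_i)$, and
write $\Sigma_i$, $q_i$, $a_i$, $b_i$ for the corresponding objects.
At a variable point $y$ write $\Sigma=\Sigma_{\widehat S(y)}$ and $q=q_{\widehat S(y)}$.
On $B_i$ these differ from $\Sigma_i$ and $q_i$ by $O(\tau)$.

\smallskip\noindent{\it Balls of type} I.
The ball $B(y_i,2d_U(y_i))$ is not contained in $U$, so $|V\cap2B_i|\le\eta(2/\kappa)^n|\B|\,r_i^n$.
Fix $\eta$ so that this is at most $\eta_0r_i^n$. Lemma \ref{lem:Div}, rescaled and applied to $V_i=V\cap2B_i$, gives $L$-Lipschitz fields $z_i$ with
$|z_i|\le\eps r_i$, and with $\dv z_i\ge1$ and $|D^2z_i|\le L/d_{V_i}$ in $V_i$. Put
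\begin{equation*}
w_1=-\sum_{\rm I}\chi_i^2\,\Sigma_i^{-1}z_i .
\end{equation*}
Then $Dw_1=O(L)$ a.e.\ in $U$. Since $\tr\bigl(\Sigma_iD(\chi_i^2\Sigma_i^{-1}z_i)\bigr)=\dv(\chi_i^2z_i)$, we have
\begin{equation} \label{eq:TypeI}
\tr(\Sigma\,Dw_1)\le-\sum_{\rm I}\chi_i^2+O(\eps+L\tau)\quad\text{in } V.
\end{equation}

\smallskip\noindent{\it Balls of type} II.
Let $\xi_i=\tau^{-\nu_i}b_i/r_i$ and
\begin{equation*}
v=\sum_{\rm II}\chi_i\,\frac{\sin(\xi_i\cdot y)}{|\xi_i|}\,a_i,\quad\text{so that}\quad
Dv=\sum_{\rm II}\chi_i\cos(\xi_i\cdot y)\,a_ib_i^{\top}+O(\tau).
\end{equation*}
Using $a_i\cdot\Sigma_ib_i=0$ and the product formula for cosines, we obtain
\begin{gather}
\tr(\Sigma\,Dv)=O(\tau), \label{eq:FirstOrder}\\
q(Dv)=\frac12\sum_{\rm II}\chi_i^2\,q_i(a_ib_i^{\top})+\sum\nolimits^{*}c_{ij}\,\chi_i\chi_j\cos(\xi\cdot y)+O(\tau). \label{eq:SecondOrder}
\end{gather}
Here $c_{ij}=O(1)$ is half the value at $(a_ib_i^{\top},a_jb_j^{\top})$ of the symmetric bilinear form of $q_i$.
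The sum $\sum^*$ runs over the ordered pairs $(i,j)$ of type II with $B_i\cap B_j\ne\emptyset$ and over $\xi=\xi_i\pm\xi_j$,
except that $\xi=0$ is omitted when $i=j$.

We cancel $\sum^*$ by a corrector. In each of its terms let $l\in\{i,j\}$ be the index with the larger $\nu_l$.
Either $\xi=2\xi_l$, or the other frequency is $O(\tau|\xi_l|)$. So for small $\tau$ we have $|\xi|\ge|\xi_l|/2$ and
$\xi/|\xi|=\pm b_l+O(\tau)$, whence $|\Sigma_l\xi|\ge c|\xi|/2$. Put
\begin{equation*}
w_2=-\sum\nolimits^{*}c_{ij}\,\chi_i\chi_j\sin(\xi\cdot y)\,\frac{\Sigma_l\xi}{|\Sigma_l\xi|^2}.
\end{equation*}
Derivatives falling on $\chi_i\chi_j$ contribute $O(\tau)$. Hence $Dw_2=O(1)$, and $\tr(\Sigma\,Dw_2)$ equals
minus the sum $\sum^*$ of \eqref{eq:SecondOrder}, up to $O(\tau)$. Thus
\begin{equation} \label{eq:TypeII}
q(Dv)+\tr(\Sigma\,Dw_2)\le-\frac c2\sum_{\rm II}\chi_i^2+O(\tau).
\end{equation}

\smallskip\noindent{\it Conclusion.}
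Define $u=tv+t^2(w_1+w_2)$ in $U$ and $u=0$ elsewhere. Then (a) holds. In $U$ the mapping $u$ is locally Lipschitz, with
$|u|\le Cd_U$ and $|Du|\le Ct$ a.e. So it is $\delta$-Lipschitz on $\R^n$ if $t$ is small.
For $y\in V\cap B_i$, both $r_i$ and $d_{V\cap 2B_i}(y)$ are at least $\kappa d_V(y)/2$, and $|\xi_i|\le\tau^{-C}/r_i$ in type II. This gives (b).

Let $y\in V$. If $W(S(y))<\delta/2$, then (c) follows from \eqref{eq:Taylor} and $|Du|\le Ct$, for small $t$.
Otherwise $\sum_{\rm I}\chi_i^2+\sum_{\rm II}\chi_i^2=1$ at $y$. We have $q(Du)=t^2q(Dv)+O(Lt^3)$, so \eqref{eq:Taylor} for $\widehat S(y)$,
together with \eqref{eq:TypeI}, \eqref{eq:FirstOrder} and \eqref{eq:TypeII}, yields
\begin{equation*}
W\bigl((I+Du)S(I+Du)^{\top}\bigr)\le W(S)-\frac c2\,t^2+C_1t^2\Bigl(\eps+Lt+\frac\tau t\Bigr).
\end{equation*}
Choose $\eps$, then $t$, then $\tau$, so that each of $\eps$, $Lt$ and $\tau/t$ is at most $c/(12C_1)$. Then (c) holds with $\gamma=ct^2/4$.
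Only $\kappa$, $\eta$ and $M'$ depend on $M$.
\end{proof}

\section{The planar case: Proof of Theorem \ref{thm:Plane}}

In the plane, errors can be corrected exactly by solving a Beltrami equation. For this reason no lower bound on $k$ is needed.
Approximation of the identity by mappings with a given $|\mu|$ is a known idea (cf.\ \cite{R}, \cite{RV}).
We need it with a bound on the derivative which is independent of $\|k\|_\infty$.

\begin{lem} \label{lem:Planar}
Let $F\subset\C$ be compact, and let $k\ge0$ be measurable, with $\|k\|_\infty<1$ and $k=0$ outside $F$.
Then there are quasiconformal mappings $g_m(z)=z+O(1/z)$ of $\C$ with $|\mu_{g_m}|=k$ a.e., which converge uniformly to the identity and satisfy
\begin{equation} \label{eq:WeakBound}
\limsup_{m\to\infty}\int_\C\phi\,|Dg_m-I|\le3\int_F\phi\qquad\text{for all } 0\le\phi\in L^2(\C).
\end{equation}
\end{lem}

\begin{proof}
Let $K=\frac{1+k}{1-k}$. On each dyadic square of side $2^{-m}$ where $K$ has mean $\kappa>1$, put
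$h_m(z)=z+\chi(z)\nu^{-1}p(\nu\Re z)$, and put $h_m=\id$ elsewhere. Here $0\le\chi\le1$ is smooth, compactly supported in the open square,
and equal to $1$ on most of it. The function $p$ is smooth, real and periodic, and $1+p'$ takes values in $[1/\kappa,\kappa]$ and equals an endpoint on most of the period.
We have $Dh_m=\diag(1+\chi p',1)+O(1/\nu)$. Since $p'>-1$ has mean zero, $|p'|$ has mean at most $2$.
So the choices can be made in such a way that the $h_m$ are diffeomorphisms with $|Dh_m|\le2\|K\|_\infty$, $h_m\to\id$ uniformly,
$H(Dh_m)\to K$ in measure, and $|Dh_m-I|$ has mean at most $3$ on each square. As $h_m=\id$ on squares missing $F$,
\eqref{eq:WeakBound} holds for $h_m$ and continuous compactly supported $\phi$, and then for all $\phi$ by density.

Let $\mu_m$ have modulus $k$ and the same argument as $\mu_{h_m}$, with $\arg0=0$. Let $g_m$ be the principal solution of
$g_{\bar z}=\mu_mg_z$. The difference $w=g_m-h_m$ is the Cauchy transform of $w_{\bar z}$, which is supported in a fixed disk, and
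\begin{equation*}
w_{\bar z}-\mu_mw_z=(\mu_m-\mu_{h_m})(h_m)_z\to0\quad\text{in } L^r \text{ for every } 1\le r<\infty .
\end{equation*}
The norm of the Beurling transform on $L^r$ is less than $1/\|k\|_\infty$ for $r=2$ and for some $r>2$ (\cite{A} Chap.~V).
Hence $Dw\to0$ in these two spaces, and $w\to0$ uniformly. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Plane}]
Write $N$ as an increasing union of compact sets $N_j$. By inner regularity there are disjoint compact sets $F_j\subset\C\sminus N$,
of diameter at most $1$ and with $\sup_{F_j}k<1$, which cover almost all of $\C$.
Let $f_0=\id$ and $f_j=g_j\circ f_{j-1}$, where $g_j$ is a term of the sequence given by Lemma \ref{lem:Planar} for the set $f_{j-1}(F_j)$
and the function $k\circ f_{j-1}^{-1}$ on it. Then $|\mu_{f_j}|=k$ a.e.\ on $F_1\cup\dots\cup F_j$, and $f_j$ is holomorphic elsewhere.
By taking a late enough term we can arrange that
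\begin{gather}
|f_j-f_{j-1}|\le2^{-j},\qquad |f_j^{-1}-f_{j-1}^{-1}|\le2^{-j}; \label{eq:Unif}\\
\Bigl|\frac{g_j(w)-g_j(\zeta)}{w-\zeta}-1\Bigr|\le2^{-j}\quad
\text{for } \zeta\in f_{j-1}\Bigl(N_j\cup\bigcup_{i<j}F_i\Bigr),\ w\ne\zeta; \label{eq:Quot}\\
\int_X|Df_j-Df_{j-1}|\le3\int_{X\cap F_j}|Df_{j-1}|+2^{-j}\quad\text{for } X=F_j \text{ and } X=B(0,j)\sminus F_j. \label{eq:Sob}
\end{gather}
Indeed, \eqref{eq:Unif} uses the uniform continuity of $f_{j-1}^{-1}$. For \eqref{eq:Quot} we use Cauchy's estimate, since
$g_j-\id$ is uniformly small and is holomorphic in a fixed neighbourhood of the compact set in question.
For \eqref{eq:Sob} we apply \eqref{eq:WeakBound} to $\phi=|D(f_{j-1}^{-1})|$ restricted to $f_{j-1}(X)$, and change variables using
$|A^{-1}|\det A=|A|$ for $2\times2$ matrices.

By \eqref{eq:Unif}, $f_j$ converges uniformly to a homeomorphism $f$ of $\C$, which is quasiconformal if $\|k\|_\infty<1$.
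Fix $r>0$ and $j_0>r+1$. By \eqref{eq:Sob}, the function
\begin{equation*}
\Psi=|Df_{j_0}|+\sum_{j>j_0}1_{\C\sminus F_j}\,|Df_j-Df_{j-1}|
\end{equation*}
is integrable on $B(0,r+1)$. Since the $F_j$ are disjoint, $|Df_{j-1}|\le\Psi$ on $F_j$ for $j>j_0$. Using \eqref{eq:Sob} again, we get
\begin{equation*}
\sum_{j>j_0}\int_{B(0,r)}|Df_j-Df_{j-1}|\le3\int_{B(0,r+1)}\Psi+2<\infty .
\end{equation*}
So $f\in W^{1,1}_{\rm loc}$ and $Df_j\to Df$ a.e. On $F_i$, the derivative $Df$ is $Df_i$ multiplied by the complex number
$\prod_{j>i}g_j'\circ f_{j-1}$, which is non-zero by \eqref{eq:Quot}. Hence $J_f>0$ and $|\mu_f|=k$ a.e.
For $z_0\in N_i$ we have
\begin{equation*}
\frac{f(z)-f(z_0)}{z-z_0}=\frac{f_i(z)-f_i(z_0)}{z-z_0}\,\prod_{j>i}\frac{f_j(z)-f_j(z_0)}{f_{j-1}(z)-f_{j-1}(z_0)} .
\end{equation*}
Every $f_j$ is holomorphic and injective near $z_0$, so each factor has a non-zero limit as $z\to z_0$.
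By \eqref{eq:Quot}, the $j$-th factor of the product is within $2^{-j}$ of $1$ for all $z$. Thus $f$ is conformal at $z_0$.

For the converse, choose $s>1$ with $H(Df)>s$ a.e. Let $Z_m$ be the set of points $z_0$ such that
$|f(z)-f(z_0)|\le s|f(z')-f(z_0)|$ whenever $|z-z_0|=|z'-z_0|\le1/m$. It is closed. It is null, because $H(Df)\le s$ at each of its points
where $f$ is differentiable with $J_f>0$. Every point of conformality belongs to some $Z_m$.
\end{proof}

\appendix
\section*{Appendix A. Proof of Lemma \ref{lem:Div}: large divergence on a small set}

We dualize a weak type inequality, as was done by Uy \cite{U} and Davie and \O ksendal \cite{DO} for the Beurling and Cauchy transforms.
For a related statement about singular measures, see \cite{DMM}.

Regard $2\B$ as a subset of the torus $\R^n/6\Z^n$ with its normalized measure $m$. Let $\Delta^{-1}$ be the inverse Laplacian,
defined to be zero on constants, and let $T=D^2\Delta^{-1}$. In this appendix matrices carry the Hilbert-Schmidt norm.
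The adjoint $T^*$ is a periodic Calder\'on-Zygmund operator, so that
$m\{|T^*F|>s\}\le C_0\|F\|_1/s$ for matrix valued $F\in L^2$.

Let $0<\eta_0<\frac16$ and $L_0=C_0/\eta_0^2$, and note that $m(V)\le\eta_0$. For $0\le\phi\le1-1_V$ and $F\in L^2$, put
\begin{equation*}
\Phi(\phi,F)=\int\phi\,(1-T^*F)\,dm+L_0\|F\|_1 .
\end{equation*}
For each $F$ we have $\max_\phi\Phi\ge1-3\eta_0$. This is clear if $L_0\|F\|_1\ge1$. Otherwise $m\{|T^*F|>\eta_0\}\le\eta_0$, and
we take for $\phi$ the indicator function of $\{|T^*F|\le\eta_0\}\sminus V$.
The functions $\phi$ form a weakly compact convex subset of $L^2$, and $\Phi$ is affine and weakly continuous in $\phi$,
and convex and continuous in $F$. By the minimax theorem \cite{Si}, a single $\phi$ satisfies $\Phi(\phi,F)\ge1-3\eta_0$ for all $F$.
Taking $F=0$ gives $\int\phi\,dm\ge1-3\eta_0$. Replacing $F$ by its large multiples gives
$\int\langle T\phi,F\rangle\,dm\le L_0\|F\|_1$, that is, $|T\phi|\le L_0$ a.e.

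The periodic field $z_0=4\nabla\Delta^{-1}(1-\phi)$ is therefore $4L_0$-Lipschitz, and
$\dv z_0=4\int\phi\,dm\ge2$ a.e.\ in $V$. Moreover $|z_0|\le C_n\|1-\phi\|_{2n}\le C_n(3\eta_0)^{1/(2n)}$, which is at most $\eps$ if $\eta_0$ is small.

It remains to smooth $z_0$ inside $V$. Let $d$ be a regularized distance (\cite{St} Chap.~VI): it vanishes outside $V$, is smooth in $V$, and satisfies
$d_V/C_n\le d\le d_V$, $|Dd|\le C_n$ and $|D^2d|\le C_n/d_V$ there. Let $Z(\cdot,r)$ be the standard mollification of $z_0$ at radius $r$, with $Z(\cdot,0)=z_0$.
The first derivatives of $Z$ in $(y,r)$ are bounded by $C_nL_0$, and the second ones by $C_nL_0/r$.
Put $z(y)=Z(y,\tau d(y))$ with $0<\tau<1$. Then $|z|\le\eps$ and $z$ is $C_nL_0$-Lipschitz. In $V$ we have
$\dv z\ge2-C_nL_0\tau$ and $|D^2z|\le C_nL_0/(\tau d_V)$. A small $\tau$, depending only on $n$ and $L_0$, finishes the proof.
\hfill\qed

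\end{document}
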